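\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\OCT}{\textsc{Odd Cycle Transversal}}
\newcommand{\MWIS}{\textsc{Max-Weight Independent Set}}
\newcommand{\MWL}[1]{\textsc{Max-Weight List $#1$-Colorable Induced Subgraph}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pth}[4]{#1\text{-}#2\text{-}#3\text{-}#4}

\title{Odd Cycle Transversal on $H$-free graphs:\\ the polynomial-time dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
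\sloppy
\maketitle

\begin{abstract}
We prove that \OCT{}, and more generally \MWL{2}, can be solved in polynomial time on $kP_4$-free graphs for every fixed $k$. This improves the $n^{O_k(\log n)}$-time algorithm of Galby, de Lima, Munaro, and Nikabadi. We also prove that, for every $r\ge3$, finding a largest $r$-colorable induced subgraph is $\NP$-hard on $(P_4+P_2)$-free graphs. With earlier work, these results complete the $\mathsf P$ versus $\NP$-hard dichotomy on $H$-free graphs for \OCT{} and for \MWL{r}, for every $r\ge2$.

The algorithm comes from a structural theorem: in a $kP_4$-free graph, one can compute in polynomial time a family of $P_4$-free induced subgraphs such that every independent set lies in one of them. The theorem also yields polynomial-time algorithms for \MWIS{} and \textsc{List $3$-Coloring} on $kP_4$-free graphs.
\end{abstract}

\section{Introduction}

In \OCT{}, we must make a vertex-weighted graph bipartite by deleting vertices of least total weight. The vertices that remain form a heaviest $2$-colorable induced subgraph, so the problem belongs to the following family, indexed by a fixed integer $r\ge1$. Here $[r]=\{1,\dots,r\}$, and an \emph{$\cL$-coloring} is a proper coloring that gives each vertex $v$ a color from its list $\cL(v)$.

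\begin{center}
\fbox{\parbox{0.92\textwidth}{
\MWL{r}\\[2pt]
\textbf{Input:} A graph $G$, weights $w\colon V(G)\to\mathbb Q_{\ge0}$, and lists $\cL(v)\subseteq[r]$ for $v\in V(G)$.\\
\textbf{Task:} Among the sets $F\subseteq V(G)$ for which $G[F]$ has an $\cL$-coloring, find one of maximum weight.}}
\end{center}

The case $r=1$ is \MWIS{}. Asking whether $F=V(G)$ is feasible is \textsc{List $r$-Coloring}.

A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. We write $P_t$ for the $t$-vertex path, $H+H'$ for a disjoint union, and $kH$ for the disjoint union of $k$ copies of $H$. A \emph{linear forest} is a disjoint union of paths. Classifying the problems above on $H$-free graphs has been asked for several times; see \cite{ALLSS24,GLMN25,GLMN26}.

On the negative side, \OCT{} is $\NP$-hard on $H$-free graphs if $H$ is not a linear forest, by Chiarelli et al.~\cite{CHJMP18}, or if $H$ contains $P_6$ or $P_5+P_2$, by Dabrowski et al.~\cite{DFJPPR20}. On the positive side, Agrawal et al.~\cite{ALLRSS} solved it in polynomial time on $P_5$-free graphs. For the list problem with any fixed $r$, polynomial-time algorithms are known for $P_5$-free graphs~\cite{LRSSZ24}, for $(P_5+kP_1)$-free graphs~\cite{HSSW24}, and for $kP_3$-free graphs~\cite{GLMN25}. We collect what we need.

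\begin{ltheorem}[\cite{CHJMP18,DFJPPR20,GLMN25,HSSW24}]\label{thm:known}
Fix $r\ge2$ and a graph $H$. On $H$-free graphs, \MWL{r} and \OCT{} are polynomial-time solvable if $H$ is an induced subgraph of $kP_3$ or $P_5+kP_1$ for some $k$. They are $\NP$-hard if $H$ is not a linear forest, or if $H$ contains an induced $P_6$ or $P_5+P_2$.
\end{ltheorem}

For $r\ge5$, the hardness of \textsc{List $5$-Coloring} on $(P_4+P_2)$-free graphs~\cite{CGKP15} settles all other cases. What was left is $r\in\{2,3,4\}$ with $H$ an induced subgraph of $kP_4$. Galby, de Lima, Munaro, and Nikabadi~\cite{GLMN26} recently gave an $n^{O_k(\log n)}$-time algorithm for $r=2$ on $kP_4$-free graphs. They asked whether polynomial time is possible, and what happens for $r\in\{3,4\}$.

\subsection{Our results}

We answer both questions.

\begin{theorem}\label{thm:main}
For every fixed $k\ge1$, \MWL{2} is polynomial-time solvable on $kP_4$-free graphs. In particular, so are \OCT{} and \MWIS{}.
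\end{theorem}

To our knowledge, this is new even for \MWIS{} on $2P_4$-free graphs. Polynomial time was known under the additional assumption of triangle-freeness, by Mosca~\cite{Mosca21}, and for $k$claw-free graphs, by Brandst\"adt and Mosca~\cite{BM18}. With one more color, the problem becomes hard.

\begin{theorem}\label{thm:hard}
For every fixed $r\ge3$, \MWL{r} is $\NP$-hard on graphs that are both $P_6$-free and $(P_4+P_2)$-free, even if all weights are $1$ and all lists are $[r]$.
\end{theorem}

Without lists, hardness on $(P_4+P_2)$-free graphs was known for $r\ge6$, by a result of Rz\k{a}\.zewski~\cite{Rz26} on \textsc{$r$-Coloring}. The two theorems finish the classification.

\begin{theorem}\label{thm:dichotomy}
Fix $r\ge2$ and a graph $H$. On $H$-free graphs, \MWL{r} is polynomial-time solvable if, for some $k\ge1$,
\begin{itemize}
\item $r=2$ and $H$ is an induced subgraph of $kP_4$ or $P_5+kP_1$, or
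\item $r\ge3$ and $H$ is an induced subgraph of $kP_3$ or $P_5+kP_1$.
\end{itemize}
It is $\NP$-hard in all other cases. The classification for $r=2$ also holds for \OCT{}.
\end{theorem}

\begin{proof}
Theorems~\ref{thm:known} and~\ref{thm:main} give the algorithms. For hardness, Theorem~\ref{thm:known} lets us assume that $H$ is a linear forest. Suppose that $H$ is not listed. If $r=2$, then $H$ has a component with at least five vertices and is not an induced subgraph of any $P_5+kP_1$. So it contains $P_6$ or $P_5+P_2$, and Theorem~\ref{thm:known} applies. If $r\ge3$, then $H$ has a component with at least four vertices, and in the same way it contains $P_6$ or $P_4+P_2$. Now Theorem~\ref{thm:hard} applies.
\end{proof}

Following~\cite{GLMN26}, a \emph{$P_4$-amiable family} of $G$ is a collection of vertex sets, each inducing a $P_4$-free graph, such that every independent set of $G$ is a subset of one of them. The notion extends the amiable families of Lozin and Mosca~\cite{LM12}, which in turn go back to Farber's bound on the number of maximal independent sets in $2P_2$-free graphs~\cite{Farber89}. For $kP_4$-free graphs, families of size $n^{O_k(\log n)}$ are constructed in~\cite{GLMN26}; they also follow from the container lemma of Nikabadi and Rz\k{a}\.zewski~\cite{NR26}. Our main technical result shows that polynomial size suffices, answering a third question from~\cite{GLMN26}.

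\begin{theorem}\label{thm:amiable}
For every fixed $k\ge1$, every $n$-vertex $kP_4$-free graph has a $P_4$-amiable family of size $n^{O_k(1)}$, and such a family can be computed in time $n^{O_k(1)}$.
\end{theorem}

Theorem~\ref{thm:main} follows from this by the reduction to perfect graphs in~\cite{GLMN26}. A further application concerns $3$-coloring. On $kP_4$-free graphs a quasi-polynomial-time algorithm is known~\cite{PPR21}, and Jel\'inek et al.~\cite{JKMNP22} gave a polynomial-time algorithm for $2P_4$-free graphs with no induced $C_5$. To our knowledge, polynomial time was open for \textsc{$3$-Coloring} on $2P_4$-free graphs.

\begin{theorem}\label{thm:3col}
For every fixed $k\ge1$, \textsc{List $3$-Coloring} is polynomial-time solvable on $kP_4$-free graphs.
\end{theorem}

\paragraph{Organization of the paper.}
Section~\ref{sec:overview} outlines the proof of Theorem~\ref{thm:amiable}, and Section~\ref{sec:prelim} sets up notation and basic facts. Theorem~\ref{thm:amiable} is proved in Section~\ref{sec:amiable}. Theorems~\ref{thm:main}, \ref{thm:hard} and~\ref{thm:3col} are proved in Sections~\ref{sec:algo}, \ref{sec:hard} and~\ref{sec:3col}. Section~\ref{sec:conclusion} lists open problems.

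\subsection{Technical overview}\label{sec:overview}

Call a vertex set a \emph{cograph} if it induces a $P_4$-free graph. We fix an unknown maximal independent set $I$ and look for a cograph containing it. The branching in~\cite{GLMN26,NR26} guesses logarithmically many vertices of $I$, whereas we can afford only a constant number of guesses.

\paragraph{Domination.}
Given a cograph $A$, we can delete from it the neighbors of constantly many vertices, losing no vertex of $I$, so that the rest is a cograph even after all of $I$ is added. The proof combines linear programming duality with $\eps$-nets, in the manner of Alon and Kleitman~\cite{AK92} and of Alon's argument for piercing $d$-intervals~\cite{Alon98}. The neighborhoods involved may have unbounded VC-dimension, because $A$ may contain large cliques. We get around this using a laminar family associated with $A$.

\paragraph{Merging.}
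Domination lets us prove Theorem~\ref{thm:amiable} for graphs covered by two given cographs. After that, it suffices to cover $I$ by constantly many known cographs.

\paragraph{Covering.}
We pick an induced $P_4$ whose closed neighborhood meets $I$ in a minimal set $X$. Induction on $k$ gives a cograph $C$ containing $I\setminus X$. We order $C$ linearly, and sweep along it as long as some $P_4$ is anticomplete to the swept part of $X$, apart from an exceptional set with a short description. Induction then covers the swept part. A second use of domination confines the rest of $X$, again apart from an exceptional set, to a known set $T$. Any $P_4$ in $T$ would have allowed the sweep to continue, so $T$ is a cograph.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and weights are encoded in binary. For a vertex set $D$, we put $N(D)=\bigcup_{d\in D}N(d)$ and $N[D]=D\cup N(D)$. Note that $N(D)$ may intersect $D$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. From now on, ``a $P_4$'' means an induced one, which we identify with its vertex set and write as $\pth abcd$. If $Q$ is a $P_4$ in a $kP_4$-free graph $G$, then $G-N[Q]$ is $(k-1)P_4$-free.

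To \emph{guess} an object is to branch over a polynomial-size list of candidates, such as all vertex sets of bounded size, or all members of a family already computed. Our algorithms make $O_k(1)$ guesses on each branch. We abandon a branch if a set required to be a cograph, including the output, is not one. To obtain a $P_4$-amiable family, it is therefore enough to show that, for each maximal independent set $I$, some branch outputs a cograph containing $I$.

If $J$ is a maximal independent set of a cograph $F$ and $v\in F$, we write $J(v)=N[v]\cap J$. This set is nonempty.

\begin{lemma}\label{lem:cograph}
Let $F$ be a cograph, let $J$ be a maximal independent set of $F$, and let $u,v\in F$.
\begin{enumerate}
\item[(a)] If $u,v$ are adjacent or $J(u)\cap J(v)\ne\emptyset$, then one of $J(u),J(v)$ contains the other.
\item[(b)] If $u,v$ are adjacent, $u'\in J(u)$ and $v'\in J(v)$, then $u'\in N(v)$ or $v'\in N(u)$.
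\item[(c)] One can compute in polynomial time a linear order of $F$ such that, whenever $a<y<b$ and $ab$ is an edge, $y$ is adjacent to $a$ or $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate if $u\in J$ or $v\in J$, so assume that neither holds. Suppose that $a\in J(u)\setminus J(v)$ and $b\in J(v)\setminus J(u)$. If $u,v$ are adjacent, then $\pth auvb$ is a $P_4$. If they are not and $c\in J(u)\cap J(v)$, then $\pth aucv$ is a $P_4$. This proves (a), and (b) follows.

For (c), recall that a cograph with at least two vertices is the disjoint union or the join of two smaller ones. Order these recursively and concatenate. If $a,b$ lie in the same part, then so does $y$, and induction applies. Otherwise the parts are joined, and $y$ is adjacent to whichever of $a,b$ is not in its part.
\end{proof}

\begin{lemma}\label{lem:minimal}
Let $I$ be a maximal independent set of $G$. Let $Q$ be a $P_4$ for which the nonempty set $X=N[Q]\cap I$ is inclusion-minimal, and let $x_0\in X$. Then every subset of $V(G)\setminus N(x_0)$ that is anticomplete to $I\setminus X$ is a cograph.
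\end{lemma}

\begin{proof}
Let $P$ be a $P_4$ in such a set. As $x_0$ has no neighbor in $P$, it does not belong to $P$ either. So $N[P]\cap I\subseteq X\setminus\{x_0\}$, contrary to minimality.
\end{proof}

A set system \emph{shatters} a set $S$ if every subset of $S$ is the intersection of $S$ with a member of the system. Its \emph{VC-dimension} is the largest size of a shattered set.

\begin{theorem}[Haussler and Welzl~\cite{HW87}]\label{thm:net}
For all $d\ge1$ and $\eps>0$ there is an integer $s$ with the following property. For every finite set system of VC-dimension at most $d$ and every probability distribution on its ground set, some set of at most $s$ points of the support meets all members of probability at least $\eps$.
\end{theorem}

\section{Building $P_4$-amiable families of polynomial size}\label{sec:amiable}

\subsection{Dominating induced paths}

The results of this subsection are existence statements; the algorithms will guess the bounded sets that they provide. Throughout the subsection, $G$ is $kP_4$-free.

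\begin{lemma}\label{lem:fractional}
Let $\mathcal P$ be a nonempty family of $P_4$'s of $G$, and let $\Omega$ be a finite set with a relation ``$\omega$ hits $P$'' between $\Omega$ and $\mathcal P$. Assign to each $P\in\mathcal P$ at most $t$ elements of $\Omega$, called its pointers. Suppose that, whenever an edge has one end in $P\in\mathcal P$ and the other in $P'\in\mathcal P$ (possibly $P=P'$), a pointer of one of these paths hits the other. Then there is a probability distribution on $\Omega$ under which every $P\in\mathcal P$ is hit with probability at least $1/(tk^2)$.
\end{lemma}

\begin{proof}
Let $\nu$ be any distribution on $\mathcal P$, and draw $k$ independent samples. They do not induce $kP_4$, and two paths that share a vertex are also joined by an edge. So a pointer of one sample always hits another sample. By the union bound, for two independent samples $P,P'$, a pointer of $P$ hits $P'$ with probability at least $1/k^2$. Hence some $\omega\in\Omega$ hits $P'$ with probability at least $1/(tk^2)$. Since $\nu$ was arbitrary, the minimax theorem gives the result.
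\end{proof}

\begin{lemma}\label{lem:rounding}
For every $\eps>0$ there is a constant $c=c(k,\eps)$ with the following property. Let $F$ be a cograph in $G$ with a maximal independent set $J$. Let $L$ be an independent set of $G$ with nonnegative weights $f$ of total at most $1$. Call $v\in F$ heavy if $f(N(v)\cap L)\ge\eps$. Then there is $D\subseteq L\cup J$ with $|D|\le c$ such that every heavy vertex lies in $N(D)$.
\end{lemma}

\begin{proof}
We may assume that some vertex is heavy and, by scaling up, that $f$ is a probability distribution.

For every independent set $M$ of $G$, the system $\{N(v)\cap L:v\in M\}$ has VC-dimension less than $2k$. Indeed, suppose that it shatters $\{a_1,b_1,\dots,a_k,b_k\}$. Choose $u_i,v_i\in M$ whose neighborhoods in this set are $\{a_i,b_i\}$ and $\{b_i\}$, respectively. Then the paths $\pth{a_i}{u_i}{b_i}{v_i}$ induce $kP_4$. Thus Theorem~\ref{thm:net} gives $s=s(k,\eps)$ such that:
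\begin{quote}
$(*)$ For every independent set $M$ and every distribution $g$ on $L$, there is a set $D$ of at most $s$ vertices of the support of $g$ such that $N(D)$ contains all $v\in M$ with $g(N(v)\cap L)\ge\eps/2$.
\end{quote}
In particular, $s$ vertices of $L$ suffice for the heavy vertices in $J$. Let $F'$ be the set of heavy vertices outside $J$. Choose an integer $p\ge4s$ with $p^{2s}e^{-\eps^2p/8}<1$, and put $q=\binom ps$.

Suppose that, for some $D\subseteq L$ with $|D|\le s$, the family $\{J(v):v\in F'\setminus N(D)\}$ has fewer than $q$ inclusion-minimal members. Add to $D$ one vertex of each minimal member. Then $F'\subseteq N(D)$, and the lemma holds with $c=2s+q$.

Suppose instead that no such $D$ exists. By Lemma~\ref{lem:cograph}(a), distinct minimal members are disjoint. So for each $D\subseteq L$ with $|D|\le s$ we can fix a set $M(D)\subseteq F'\setminus N(D)$ of $q$ vertices $v$ whose sets $J(v)$ are pairwise disjoint. We derive a contradiction.

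Draw $z_1,\dots,z_p$ independently from $f$. For each $s$-element set $\sigma\subseteq[p]$, let $D_\sigma=\{z_j:j\in\sigma\}$. Condition on the samples indexed by $\sigma$, which determine $M(D_\sigma)$. A vertex of $M(D_\sigma)$ is adjacent to each of the other $p-s\ge3p/4$ samples independently with probability at least $\eps$. By Hoeffding's inequality, it is adjacent to fewer than $\eps p/2$ samples with probability at most $e^{-\eps^2p/8}$. There are $q$ choices of $\sigma$ and $q$ vertices for each, and $q^2\le p^{2s}$. Hence we can fix an outcome in which every vertex of every $M(D_\sigma)$ is adjacent to at least $\eps p/2$ samples.

Next we choose representatives $v_\sigma\in M(D_\sigma)$ with pairwise disjoint sets $J(v_\sigma)$. Among the remaining candidates of all indices not yet represented, take a vertex $v$ with $J(v)$ inclusion-minimal, and let it represent an index for which it is a candidate. For each other unrepresented index, discard the candidates $u$ with $J(u)\cap J(v)\ne\emptyset$. By Lemma~\ref{lem:cograph}(a) and minimality, these satisfy $J(u)\supseteq J(v)$, so each index loses at most one candidate. As there are $q$ indices with $q$ candidates each, the process finishes.

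By Lemma~\ref{lem:cograph}(a), the representatives form an independent set $M$. Apply $(*)$ to $M$ and the empirical distribution of $z_1,\dots,z_p$. It gives an index $\sigma$ with $M\subseteq N(D_\sigma)$. But $v_\sigma\notin N(D_\sigma)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:domination}
There is a constant $\kappa=\kappa(k)$ with the following property. Let $I$ be an independent set of $G$. Let $A,B$ be disjoint cographs with maximal independent sets $J_A,J_B$, and suppose that $A\cup\{b\}$ is a cograph for every $b\in B$. Call a $P_4$, say $P\subseteq A\cup B\cup I$, relevant if every vertex of $P\cap B$ has a neighbor in $P\cap A$. Then there are sets $D\subseteq I\cup J_A$ and $D'\subseteq J_B$, each of size at most $\kappa$, such that every relevant path meets
\[
\bigl(A\cap N(D)\bigr)\cup\bigl(B\cap N(D\cup D')\bigr).
\]
\end{lemma}

\begin{proof}
Assume that there is a relevant path. Let $\Omega$ be the formal disjoint union of $I$, $J_A$ and $J_B$. An element of $I$ or $J_A$ hits $P$ if it has a neighbor in $P\cap(A\cup B)$. An element of $J_B$ hits $P$ if it has a neighbor in $P\cap B$. Fix $\pi(v)\in J_A(v)$ for $v\in A$, fix $\pi(v)\in J_B(v)$ for $v\in B$, and let $\pi(v)=v\in I$ for $v\in I\setminus(A\cup B)$. The pointers of $P$ are the elements $\pi(v)$ with $v\in P$.

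We check the hypothesis of Lemma~\ref{lem:fractional}. Let $P,P'$ be relevant, and let $v\in P$ and $v'\in P'$ be adjacent. If $v\notin A\cup B$, then $v\in I$, so $v'\in A\cup B$ and $\pi(v)$ hits $P'$. The case $v'\notin A\cup B$ is symmetric. If $v,v'$ are both in $A$ or both in $B$, we use Lemma~\ref{lem:cograph}(b).

Up to symmetry, this leaves $v\in A$ and $v'\in B$. Let $a\in P'\cap A$ be a neighbor of $v'$, and suppose that $\pi(v)$ does not hit $P'$. Then $\pi(v)$ is adjacent to neither $v'$ nor $a$. It follows that $\pi(v),v,v',a$ are distinct and that $\pi(v)$ is adjacent to $v$. Since $A\cup\{v'\}$ is a cograph, $\pth{\pi(v)}{v}{v'}{a}$ is not induced, so $va$ is an edge. By Lemma~\ref{lem:cograph}(b), $\pi(a)$ is adjacent to $v$, and so it hits $P$.

Lemma~\ref{lem:fractional} now gives a distribution $f$ on $\Omega$ that hits every relevant path with probability at least $1/(4k^2)$. A path has four vertices and $\Omega$ has three parts. So every relevant path contains a vertex $v\in F$ with $f(N(v)\cap L)\ge1/(48k^2)$, for one of the five pairs
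\[
(F,L)\in\{(A,I),\ (A,J_A),\ (B,I),\ (B,J_A),\ (B,J_B)\}.
\]
Apply Lemma~\ref{lem:rounding} to each pair, with $J=J_F$. Put the resulting vertices that lie in $I\cup J_A$ into $D$, and those that lie in $J_B$ into $D'$. For $F=A$, all resulting vertices lie in $I\cup J_A$, so the conclusion follows.
\end{proof}

\begin{corollary}\label{cor:domination}
For every cograph $A$ and independent set $I$ in $G$, there is a set $D$ of at most $\kappa$ vertices such that $A'=A\setminus N(D)$ contains $A\cap I$ and $A'\cup I$ is a cograph.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:domination} with $B=\emptyset$ and $J_A\supseteq A\cap I$. No vertex of $A\cap I$ has a neighbor in $I\cup J_A$. So $A\cap N(D)$ is disjoint from $I$, and it meets every $P_4$ in $A\cup I$.
\end{proof}

\subsection{Merging two cographs}

\begin{lemma}\label{lem:merge}
For fixed $k$, given a $kP_4$-free graph $G$ and two cographs $A,B\subseteq V(G)$, one can compute a $P_4$-amiable family of $G[A\cup B]$ in polynomial time.
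\end{lemma}

\begin{proof}
We use induction on $k$; the case $k=1$ is trivial. We may assume that $A,B$ partition $V(G)$. Fix a maximal independent set $I$.

Using Corollary~\ref{cor:domination} twice, guess and delete vertices outside $I$ so that $A\cup I$ and $B\cup I$ become cographs. Then delete every $b\in B$ for which $A\cup\{b\}$ is not a cograph, and every $a\in A$ for which $B\cup\{a\}$ is not a cograph. No vertex of $I$ is deleted. We keep the names $G,A,B$ for what remains. Thus $I$ is still maximal, and
\begin{equation}\label{eq:clean}
A\cup I,\quad B\cup I,\quad A\cup\{b\}\ \ (b\in B),\quad B\cup\{a\}\ \ (a\in A)\quad\text{are cographs.}
\end{equation}
If $G$ is $P_4$-free, output $V(G)$. Otherwise take $Q,X,x_0$ as in Lemma~\ref{lem:minimal}, and guess $Q$, $Q\cap I$ and $x_0$. We will find a set $W$ with $X\subseteq W\subseteq N[Q]$ that is anticomplete to $I\setminus X$.

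Let $u\in Q\setminus I$, and suppose that $u\in A$; for $u\in B$, exchange the roles of $A$ and $B$. For each side $T\in\{A,B\}$, guess whether $T$ contains a vertex of $N(u)\cap I$. If it does, guess one such vertex $x$ and define
\[
W_{u,T}=\bigl\{v\in (T\cap N(u))\setminus N(x):\ v\text{ has no neighbor in }A\setminus(N[u]\cup N(x))\bigr\}.
\]
Otherwise let $W_{u,T}=\emptyset$.

Every $z\in T\cap N(u)\cap I$ belongs to $W_{u,T}$. Indeed, a neighbor $a\in A\setminus(N[u]\cup N(x))$ of $z$ would give the $P_4$ $\pth xuza$ in $A\cup I$.

Moreover, no $v\in W_{u,T}$ has a neighbor $z\in I\setminus N(u)$. If $z\in A$, this is excluded by the definition of $W_{u,T}$. If $z\in B$, then $\pth xuvz$ is a $P_4$. It lies in $A\cup I$ when $T=A$, and in $B\cup\{u\}$ when $T=B$, contrary to~\eqref{eq:clean}.

Hence the union $W$ of $Q\cap I$ and all sets $W_{u,T}$ has the required properties. By Lemma~\ref{lem:minimal}, $W\setminus N(x_0)$ is a cograph, and it contains $X$. The graph $G'=G-(N[Q]\cup N[W])$ is $(k-1)P_4$-free, is covered by two known cographs, and contains $I\setminus X$. By induction, we can guess a cograph $S$ in $G'$ containing $I\setminus X$. Since $S$ is anticomplete to $W$, the set $S\cup(W\setminus N(x_0))$ is a cograph containing $I$, and we output it.
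\end{proof}

By repeated use of Lemma~\ref{lem:merge}, if an independent set is covered by constantly many known cographs, then we can guess a single cograph containing it. We call this \emph{merging}.

\subsection{The proof of Theorem~\ref{thm:amiable}}

We use induction on $k$. If $G$ is $P_4$-free, and in particular if $k=1$, we output $V(G)$. Otherwise, fix a maximal independent set $I$. It suffices to cover $I$ by constantly many cographs that can be guessed, and then to merge them. Let $\kappa$ be the constant of Lemma~\ref{lem:domination}, and put $K=2\kappa+10$.

\paragraph{Step 1: a cograph containing part of $I$.}
Take $Q,X,x_0$ as in Lemma~\ref{lem:minimal}, guess $Q$ and $x_0$, and let $Y=I\setminus X$. By induction applied to $G-N[Q]$, followed by Corollary~\ref{cor:domination}, we can guess a set $C\subseteq V(G)\setminus N[Q]$ such that
\[
C\cap I=Y\qquad\text{and}\qquad C\cup I\text{ is a cograph.}
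\]
Compute
\[
U=\{u\in V(G)\setminus(C\cup N(x_0)):\ C\cup\{u\}\text{ is a cograph}\}.
\]
Then $X\subseteq U$. For the analysis, fix a maximal independent set $J$ of $C$ with $Y\subseteq J$. For a vertex set $D$, let
\[
Z(D)=\{u\in U:\ N(u)\cap C\subseteq N(D)\}.
\]
Call a subset of $X$ \emph{$t$-simple} if it is contained in $Z(D)$ for some $D\subseteq X\cup J$ with $|D|\le t$. Since $Z(D)$ grows with $D$, the union of a $t$-simple set and a $t'$-simple set is $(t+t')$-simple.

\begin{claim}\label{cl:simple}
Let $D\subseteq X\cup J$.
\begin{enumerate}
\item[(a)] The set $Z(D)$ is a cograph.
\item[(b)] There is $D^+\subseteq X\cup J$ with $|D^+|\le2|D|$ such that $Z(D^+)$ contains every $z\in X$ that has a neighbor in $D$ or satisfies $N(z)\cap C\subseteq N[D]$.
\end{enumerate}
\end{claim}

\begin{proof}
Both $X\cup Y$ and $J\supseteq Y$ are independent, so $N(D)\cap Y=\emptyset$. As $Y\subseteq C$, the set $Z(D)$ is anticomplete to $Y$. Lemma~\ref{lem:minimal} gives (a).

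For (b), form $D^+$ from $D$ by adding, for each $y\in D\cap J$ that has a neighbor in $X$, one such neighbor $x_y$. Suppose that $z\in X$ has a neighbor $y\in D$; necessarily $y\in J$. Every $c\in N(z)\cap C$ lies in $N(y)\cup N(x_y)$, as otherwise $\pth{x_y}yzc$ is a $P_4$ in $C\cup I$. So $z\in Z(D^+)$. If $z$ has no neighbor in $D$ and $N(z)\cap C\subseteq N[D]$, then already $z\in Z(D)$.
\end{proof}

If $C=\emptyset$, then $U=Z(\emptyset)$ is a cograph containing $I$, and we are done. So assume that $C\ne\emptyset$.

\paragraph{Step 2: the sweep.}
Order $C$ as in Lemma~\ref{lem:cograph}(c), and write $J=\{y_1<\dots<y_m\}$. For $i\in[m]$, let
\[
L_i=\{c\in C\setminus N(y_i):c<y_i\},\qquad R_i=\{c\in C\setminus N(y_i):c>y_i\}.
\]
These sets can be computed from $y_i$ without knowing $J$. By the choice of the order, $L_i$ is anticomplete to $R_i$. Consequently,
\begin{equation}\label{eq:sides}
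J(c)\subseteq\{y_1,\dots,y_{i-1}\}\ \text{ for }c\in L_i,\qquad
J(c)\subseteq\{y_{i+1},\dots,y_m\}\ \text{ for }c\in R_i.
\end{equation}
In particular, $L_1=R_m=\emptyset$. Put $X_i=X\cap N(L_i)$ for $i\in[m]$, and $X_{m+1}=X$.

\begin{claim}\label{cl:step}
For every $i\in[m]$, the set $X_{i+1}\setminus X_i$ is $2$-simple.
\end{claim}

\begin{proof}
We show that this set lies in $Z(\{y_i\}^+)$. Let $z\in X_{i+1}\setminus X_i$, so that $z$ has no neighbor in $L_i$. By Claim~\ref{cl:simple}(b), we are done unless $z$ is nonadjacent to $y_i$ and has a neighbor $c'\in R_i$. In that case $i<m$, so $z$ has a neighbor $c\in L_{i+1}$. By~\eqref{eq:sides}, we have $c\notin R_i$, and $J(c)$ and $J(c')$ are disjoint. Hence $c,c'$ are nonadjacent by Lemma~\ref{lem:cograph}(a). Also $c\notin L_i\cup\{y_i\}$, since $c$ is a neighbor of $z$. So $c$ is adjacent to $y_i$, and $\pth{y_i}cz{c'}$ is a $P_4$ in $C\cup I$, a contradiction.
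\end{proof}

Call $i\in[m]$ \emph{good} if $G$ contains a $P_4$, say $P$, such that $N[P]\cap X_i$ is $K$-simple. The index $1$ is good, because $X_1=\emptyset$. Let $i$ be the largest good index, and guess a path $P$ witnessing this.

By induction applied to $G-N[P]$, we can guess a cograph containing $I\setminus N[P]$. By Claim~\ref{cl:step}, the set $X_{i+1}\cap N[P]$ is $(K+2)$-simple. So it lies in a cograph $Z(D_0)$ with $|D_0|\le K+2$, and we guess $D_0$. Merging these two cographs gives a cograph $B_0\supseteq X_{i+1}$.

If $i=m$, then $I\subseteq C\cup B_0$, and we are done. Otherwise guess $y=y_{i+1}$, and write
\[
L=L_{i+1},\qquad R=R_{i+1},\qquad X'=X_{i+1},\qquad B=B_0\cap U\cap N(L).
\]
Then $B$ is a cograph with $B\cap X=X'$, and the index $i+1$ is not good.

\paragraph{Step 3: the rest of $X$.}
Apply Lemma~\ref{lem:domination} to $I$, $A=C$, $J_A=J$, $B$, and a maximal independent set $J_B\supseteq X'$ of $B$. Its hypotheses hold because $B\subseteq U$. We obtain $D\subseteq X\cup J$ and $D'\subseteq J_B$. Add $y$ to $D$, so that $|D|\le\kappa+1$. Guess $D$, $D'$ and $D^+$, and put
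\[
L^*=L\setminus N(D),\qquad R^*=R\setminus N(D),\qquad B^*=B\setminus N(D\cup D').
\]
Since $y\in D$, we have $C\setminus N[D]\subseteq L^*\cup R^*$. Claim~\ref{cl:simple}(b) therefore shows that
\begin{equation}\label{eq:generic}
\text{every }z\in X\setminus Z(D^+)\text{ has a neighbor in }L^*\cup R^*\text{ and no neighbor in }D.
\end{equation}
Let $T$ be the set of vertices $u\in U\setminus N(L)$ that have a neighbor in $R^*$ and for which there is no $P_4$ of the form
\begin{equation}\label{eq:forbidden}
\pth{\ell}{b}{u}{c}\qquad\text{with }\ell\in L^*,\ b\in B^*,\ c\in R^*.
\end{equation}
We can compute $T$ from the guesses made so far.

\begin{claim}\label{cl:cover}
We have $X\subseteq B\cup T\cup Z(D^+)$.
\end{claim}

\begin{proof}
Let $z\in X\setminus(B\cup Z(D^+))$. Then $z\notin X'$, so $z\in U\setminus N(L)$. By~\eqref{eq:generic}, $z$ has a neighbor in $R^*$. A path as in~\eqref{eq:forbidden} with $u=z$ would be relevant in the sense of Lemma~\ref{lem:domination}, and it would avoid both $C\cap N(D)$ and $B\cap N(D\cup D')$. So no such path exists, and $z\in T$.
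\end{proof}

\begin{claim}\label{cl:T}
The set $T$ is a cograph.
\end{claim}

\begin{proof}
For $u\in T$, choose a neighbor $c\in R^*$ and a vertex $y_u\in J(c)$. By~\eqref{eq:sides}, $y_u\in R$. We first show that
\begin{equation}\label{eq:nbrs}
N(u)\cap X'\subseteq Z(D^+)\cup N(y_u).
\end{equation}
Let $z\in(N(u)\cap X')\setminus Z(D^+)$. By~\eqref{eq:generic}, $z$ has no neighbor in $D$. It has none in $D'$ either, since $D'\cup X'\subseteq J_B$. Thus $z\in B^*$.

Suppose that $z$ has no neighbor in $L^*$. As $z\in X'$, it has a neighbor $\ell\in L$, which must then be adjacent to some $d\in D$. By~\eqref{eq:generic}, $z$ also has a neighbor $c'\in R^*$. Now $d$ is adjacent to neither $z$ nor $c'$, and $\ell$ is nonadjacent to $c'$. So $\pth d\ell z{c'}$ is a $P_4$ in $C\cup I$, a contradiction.

Hence $z$ has a neighbor $\ell\in L^*$. Since $u\in T$, the path $\pth\ell zuc$ is not induced. The vertex $\ell$ is adjacent to neither $u$ nor $c$, so $zc$ is an edge. If $z$ were nonadjacent to $y_u$, then $y_u\ne c$, and $\pth\ell zc{y_u}$ would be a $P_4$ in $C\cup I$. So $z\in N(y_u)$, which proves~\eqref{eq:nbrs}.

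Now suppose that $T$ contains a $P_4$, say $P'$. It is disjoint from $X'\subseteq N(L)$. By Claim~\ref{cl:simple}(b), each set $X\cap N(y_u)$ is $2$-simple. Also $|D^+|\le2\kappa+2$. So~\eqref{eq:nbrs}, applied to the four vertices of $P'$, shows that $N[P']\cap X'$ is $(2\kappa+10)$-simple. Thus $i+1$ is good, a contradiction.
\end{proof}

By Claims~\ref{cl:simple}(a), \ref{cl:cover} and~\ref{cl:T}, the four known cographs $C$, $B$, $T$ and $Z(D^+)$ cover $I$. We merge them and output the result.

On each branch, we guessed $O_k(1)$ vertices, two members of families computed for $(k-1)P_4$-free graphs, and at most four members of families given by Lemma~\ref{lem:merge}. All other operations take polynomial time. By induction, the number of branches and the total running time are $n^{O_k(1)}$. This proves Theorem~\ref{thm:amiable}.\qed

\section{The proof of Theorem~\ref{thm:main}}\label{sec:algo}

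The reduction in this section is due to Galby, de Lima, Munaro, and Nikabadi~\cite{GLMN26}; we include it for completeness. For $A_1,A_2\subseteq V(G)$, define a graph $\mathcal Q(A_1,A_2)$ as follows. It has a vertex $v^i$ of weight $w(v)$ whenever $v\in A_i$ and $i\in\cL(v)$, and the vertices with superscript $i$ form \emph{layer $i$}. Its edges are the pairs $u^iv^i$ with $uv\in E(G)$ and the \emph{cross-edges} $v^1v^2$. Reading $v^i$ as ``$v$ receives color $i$'' identifies its independent sets with the $\cL$-colored induced subgraphs of $G$ whose $i$th color class lies in $A_i$. This identification preserves weights.

\begin{lemma}[\cite{GLMN26}]\label{lem:perfect}
If $A_1$ and $A_2$ are cographs, then $\mathcal Q(A_1,A_2)$ is perfect.
\end{lemma}

\begin{proof}
By the Strong Perfect Graph Theorem~\cite{CRST06}, it suffices to exclude induced odd cycles of length at least five and complements of odd cycles of length at least seven. Each of these contains a $P_4$, and so would meet both layers.

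In the complement of a cycle, a vertex has two non-neighbors. It also has at most one neighbor in the other layer. So such a subgraph has at most three vertices in each layer, which is too few.

An induced cycle meeting both layers uses an even number $t\ge2$ of cross-edges, and these are pairwise disjoint. Removing them leaves $t$ induced paths within layers, each with one or two edges. If one path is a single edge $u^iv^i$, then $u^{3-i}$ and $v^{3-i}$ are adjacent vertices of the cycle, which therefore has length four. Otherwise the length is $3t$. In both cases it is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute a $P_4$-amiable family $\mathcal S$ by Theorem~\ref{thm:amiable}. For every pair $A_1,A_2\in\mathcal S$, find a maximum-weight independent set of $\mathcal Q(A_1,A_2)$. By Lemma~\ref{lem:perfect}, this takes polynomial time using the algorithm of Gr\"otschel, Lov\'asz, and Schrijver for perfect graphs~\cite{GLS81}. Return the heaviest solution found. It is optimal, because each of the two color classes of an optimal solution lies in a member of $\mathcal S$.

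Taking all lists equal to $\{1,2\}$ and complementing the solution solves \OCT{}. Taking all lists equal to $\{1\}$ solves \MWIS{}.
\end{proof}

\section{The proof of Theorem~\ref{thm:hard}}\label{sec:hard}

We reduce from \textsc{Vertex Cover} on a graph $F$ given with a proper $3$-coloring. This problem is $\NP$-hard: subdividing every edge of a graph twice raises its vertex cover number by the number of edges~\cite{Poljak74}, and the result is easily $3$-colored. As in earlier reductions for this kind of class~\cite{CGKP15,DFJPPR20}, we use complete joins between vertex sets to destroy long induced paths.

Let $V_1,V_2,V_3$ be the color classes of $F$, let $V_i=\emptyset$ for $3<i\le r$, and write $E=E(F)$. For each $i\in[r]$, let $K_i$ be a set of $|V(F)|+1$ new vertices, and put $T_i=V_i\cup K_i$. The graph $G$ has vertex set $T_1\cup\dots\cup T_r\cup E$ and the following edges:
\begin{itemize}
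\item all edges between $T_i$ and $T_j$, for $i\ne j$;
\item for $e\in E$ and $i\in[r]$, the edge from $e$ to its end in $V_i$ if it has one, and otherwise all edges from $e$ to $K_i$.
\end{itemize}

\paragraph{Forbidden subgraphs.}
The sets $T_i$ and $E$ are independent, and any two vertices of $E$ have equal or disjoint neighborhoods in $T_i$. So each component of $G[T_i\cup E]$ is a single vertex or a complete bipartite graph, and $T_i\cup E$ is a cograph. Every edge of $G$ has an end in some $T_i$, and the non-neighbors of that end lie in $T_i\cup E$. Hence $G$ is $(P_4+P_2)$-free.

An induced $P_6$ cannot lie in a single set $T_i\cup E$, so it would meet two of the sets $T_i$. Its vertices outside $E$ would then induce a connected complete multipartite graph, and so a subpath with at most three vertices. As $E$ is independent, this subpath extends by at most one vertex at each end. Hence $G$ is $P_6$-free.

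\paragraph{Correctness.}
Let $\tau$ be the vertex cover number of $F$. We show that $\tau$ is the least number of vertices whose deletion makes $G$ $r$-colorable.

Let $S$ be a vertex cover of $F$. Color $T_i\setminus S$ with $i$. Give each $e\in E$ a color $i$ such that $e$ has an end in $S\cap V_i$. That end is the only neighbor of $e$ in $T_i$, so this is a proper $r$-coloring of $G-S$.

Conversely, suppose that $G-S$ is $r$-colored and $|S|\le\tau$. Each $K_i$ has a vertex outside $S$, and these $r$ vertices form a clique. After renaming colors, all of $T_i\setminus S$ therefore has color $i$. For each $e=uv\in E$, one of $e,u,v$ lies in $S$, since otherwise all $r$ colors appear on neighbors of $e$. Replacing each $e\in S\cap E$ by one of its ends, and discarding the vertices of the sets $K_i$, gives a vertex cover of $F$ of size at most $|S|$. Hence $|S|\ge\tau$.\qed

\section{The proof of Theorem~\ref{thm:3col}}\label{sec:3col}

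Our algorithm only removes colors from lists, so any coloring it finds is valid. Suppose that an $\cL$-coloring $\varphi$ exists. We describe a branch on which $\varphi$ continues to respect the lists.

By Theorem~\ref{thm:amiable}, guess cographs $A_i\supseteq\varphi^{-1}(i)$ for $i\in[3]$, and remove color $i$ from all lists outside $A_i$. For the analysis, fix a maximal independent set $J_i\supseteq\varphi^{-1}(i)$ of $A_i$, and fix $\pi_i(v)\in J_i(v)$ for each $v\in A_i$. Let $W$ denote the set of vertices whose current list has at least two colors. We perform the following round five times, stopping early if $W$ is a cograph.

Let $\mathcal P$ be the family of all $P_4$'s in $W$, and let $\Omega=\{(y,i):i\in[3],\ y\in J_i\}$. Say that $(y,i)$ hits $P$ if $y$ has a neighbor $v\in P$ with $i\in\cL(v)$. The pointers of $P$ are the at most twelve pairs $(\pi_i(v),i)$ with $v\in P$ and $i\in\cL(v)$. The lists of any two vertices of $W$ share a color $i$, so both ends of any edge in $W$ lie in the corresponding cograph $A_i$. By Lemma~\ref{lem:cograph}(b), the hypothesis of Lemma~\ref{lem:fractional} holds with $t=12$. Let $f$ be the resulting distribution.

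Call $v\in A_i$ \emph{$i$-heavy} if the pairs $(y,i)$ with $y\in N(v)\cap J_i$ have total probability at least $1/(144k^2)$. Every $P\in\mathcal P$ contains a vertex $v$ that is $i$-heavy for some $i\in\cL(v)$. An $i$-heavy vertex $v$ is not in $J_i$, so $N(v)\cap J_i=J_i(v)$. By Lemma~\ref{lem:cograph}(a), the distinct inclusion-minimal sets of this form are pairwise disjoint, and hence there are at most $144k^2$ of them. Choosing a vertex from each gives a set $D_i\subseteq J_i$ such that $N(D_i)$ contains all $i$-heavy vertices.

Guess $D_1,D_2,D_3$, and remove color $i$ from the lists of all vertices in $N(D_i)$. Since $D_i\cup\varphi^{-1}(i)\subseteq J_i$, the coloring $\varphi$ still respects the lists. This ends the round.

In each round, the total size of the four lists of every $P_4$ in $W$ decreases. For a $P_4$ in $W$, this total is between $8$ and $12$. So $W$ is a cograph after at most five rounds.

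Finally, while some vertex has a list $\{i\}$, give it color $i$, delete it, and remove $i$ from the lists of its neighbors. Reject the branch if a list becomes empty. The remaining vertices lie in $W$, and \textsc{List $3$-Coloring} on cographs is polynomial-time solvable~\cite{JS97}. There are $n^{O_k(1)}$ branches in total.\qed

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:dichotomy} determines the complexity of \MWL{r} on $H$-free graphs for every $H$ and every $r\ge2$. The case $r=1$ is the long-standing problem of classifying \MWIS{}. It remains open, although Theorem~\ref{thm:main} adds all graphs $kP_4$ to its tractable side.

The exponents of our polynomials grow quickly with $k$, mainly through the constant in Lemma~\ref{lem:rounding}, and we have not tried to optimize them. Is there always a $P_4$-amiable family of size $n^{O(k)}$? The graph $(k-1)H$, where $H$ is the complement of a cycle on $n/(k-1)$ vertices, is a natural first test case.

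The quasi-polynomial construction in~\cite{GLMN26} applies to $kH$-free graphs for every $H$ without isolated vertices, whereas our proof relies on the structure of cographs. We do not know whether polynomial size is possible in that generality.

Finally, \textsc{List $r$-Coloring} on $kP_4$-free graphs, for $k\ge2$, is now known to be polynomial-time solvable for $r\le3$ and $\NP$-hard for $r\ge5$. We leave $r=4$ open. The argument of Section~\ref{sec:3col} does not cover it, because two lists of size two may then be disjoint.

\end{document}
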